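\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Cc}{\mathbf{C}}
\newcommand{\Bb}{\mathbf{B}}
\newcommand{\Bbo}{\mathbf{B}^\circ}
\newcommand{\Ub}{\mathbf{U}}
\newcommand{\cu}{\Sigma}
\newcommand{\tcu}{\tilde{\Sigma}}
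\newcommand{\gfr}{\mathfrak{g}}
\newcommand{\tfr}{\mathfrak{t}}
\newcommand{\LG}{{}^{L}G}

\begin{document}

\title[Calabi--Yau orbifolds and Hitchin systems]{Calabi--Yau orbifolds and Hitchin systems: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subregular Slodowy slice with its graph automorphisms defines a family of Calabi--Yau orbifolds over a Hitchin base. We give a short proof, uniform in the Dynkin type, of Beck's theorem that its intermediate Jacobian fibration is the Hitchin system of an adjoint group. The integral lattice comes from one exact sequence of sheaves on the curve, and the Hodge structure from pullback to the simultaneous resolution. We also show that the group must be obtained by folding via coinvariants.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\cu$ be a compact Riemann surface of genus $g\geq 2$ and $G$ a simple complex Lie group with Dynkin diagram $\Delta$. The topologically trivial semistable $G$-Higgs bundles on $\cu$ form the Hitchin system (\cite{Hit87})
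\[
\Mc(G)\to \Bb=\Bb(\cu,\Delta).
\]
For adjoint groups of type ADE, its smooth fibers are intermediate Jacobians of quasi-projective Calabi--Yau threefolds (\cite{DDP}). A general $\Delta$ arises from an ADE diagram $\Delta_h$ and a group $\Cc$ of graph automorphisms by taking coinvariants, $\Delta=\Delta_{h,\Cc}$. To the pair $(\Delta_h,\Cc)$, Beck \cite{Beck} attached a family $[\X/\Cc]\to\Bb$ of Calabi--Yau orbifolds and the intermediate Jacobians
\[
J^2([X_b/\Cc])=H^3_\Cc(X_b,\C)\big/\big(F^2H^3_\Cc(X_b,\C)+H^3_\Cc(X_b,\Z)\big).
\]
Here $b$ lies in the Zariski-open dense set $\Bbo\subset\Bb$ of sections transversal to the discriminant. A superscript $\circ$ denotes restriction to $\Bbo$. We give a new proof of the main theorem of \cite{Beck}, in the following form.

\begin{thm}\label{thm:main}
Let $\Delta$ be any irreducible Dynkin diagram and $G=G_{ad}(\Delta)$. There is an isomorphism
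\[
\Jc^2([\X^\circ/\Cc])\cong \Mc^\circ(G)
\]
of algebraic integrable systems over $\Bbo$. In the same way, compactly supported equivariant cohomology gives $\Mc^\circ(G_{sc}(\Delta))$ and equivariant homology gives $\Mc^\circ(\LG)$.
\end{thm}

The symplectic form on the left is the one defined by the periods of the holomorphic volume forms, which we normalize by a constant factor.

The statement contains one correction. The family $\X$ is built from a Slodowy slice in the Lie algebra of the \emph{dual} type $\Delta^\vee=\Delta_h^\Cc$. In \cite[Theorem 1]{Beck}, the adjoint group is given the same type as the slice. Read literally, that isomorphism of integrable systems does not exist in types $\mathrm B_k$ and $\mathrm C_k$ for $k\geq3$, as we prove in Appendix \ref{a:folding}. Labelling by coinvariants is also the convention of the later papers \cite{BeckVHS} and \cite{BDW}. Every family of \cite{Beck} and every simple adjoint or simply connected group occurs in Theorem \ref{thm:main}.

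The proof has two steps. Let $p:\tcu\to\cu$ be the cameral curve of $b$, $W$ the Weyl group and $\Lambda$ the cocharacter lattice of $G$. First we push equivariant cohomology forward to $\cu$. This gives $H^3_\Cc(X_b,\Z)=H^1(\cu,\Rc^2)$ for a sheaf $\Rc^2$ that sits in an exact sequence
\begin{equation}\label{eq:key}
0\to H^2(\Cc,\Z)\to \Rc^2\to (p_*\Lambda)^W\to 0 .
\end{equation}
The first cohomology of the last term gives the period lattice of the Hitchin fiber. So the integral comparison amounts to the vanishing of one connecting homomorphism, and this follows from the linear independence of the simple roots (Lemma \ref{l:coinv}). Second, the comparison map is pullback to the simultaneous resolution of $X_b$ over $\tcu$. It is therefore automatically flat and compatible with Hodge structures.

\subsection{Relation to earlier work}
The threefolds are due to \cite{Sz}, \cite{DDD} and \cite{DDP}. Their $\Cc$-action and Lie-theoretic volume forms are due to \cite{Beck}. The proof in \cite{Beck} passes from $H^3_\Cc(X_b,\Z)$ to $H^3(X_b,\Z)^\Cc$ by a spectral sequence of variations of mixed Hodge structures. It then quotes the main theorem of \cite{BeckVHS}, which compares invariants of cohomology with cohomology of invariants and uses Zucker's Hodge theory. Our argument needs none of these steps. In particular, the group $H^3(X_b,\Z)^\Cc$ plays no role (compare Remark \ref{r:torsion}).

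Several ideas are borrowed. The Leray spectral sequence over $\cu$ and the computation of periods on the simultaneous resolution appear in \cite{DDP} for $\Cc=1$, and the local period map in \cite{Yamada}. We encode symplectic forms by the Seiberg--Witten formalism of \cite{BeckVHS}. Proposition \ref{p:hitchin} on Hitchin systems is known (\cite{DP}, \cite{HM}, \cite{BeckVHS}), and we include its short proof.

Apart from textbook topology and Hodge theory, we quote only the facts (S1)--(S4) on Slodowy slices and (H1)--(H3) on Hitchin fibers stated below. No result of \cite{Beck}, \cite{BeckVHS} or \cite{DDP} is used.

\subsection{Outline}
Section \ref{s:local} computes the equivariant cohomology of the surfaces in a Slodowy slice. Section \ref{s:cy} sets up the Hitchin systems and the threefolds. Section \ref{s:proof} proves Theorem \ref{thm:main}. Appendix \ref{a:folding}, which is not needed for the proof, compares the two folding conventions.

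\section{Local preliminaries}\label{s:local}

\subsection{Slodowy slices}
Let $\gfr$ be the simple Lie algebra of type $\Delta^\vee$, so that its simply connected group is $\LG$. Fix a Cartan subalgebra $\tfr$ with quotient map $q:\tfr\to\tfr/W$, simple roots $\alpha_i$, simple reflections $s_i$ and fundamental weights $\varpi_i$. We identify $\tfr=\tfr^*$ by the invariant form with $(\alpha,\alpha)=2$ for short roots, and put $n_i=(\alpha_i,\alpha_i)/2$. Then
\[
\Lambda=\bigoplus_i\Z\,\varpi_i\quad\subset\quad\Lambda'=\bigoplus_i\Z\,\varpi_i/n_i
\]
are the weight and coweight lattices of $\gfr$. They are the cocharacter lattices of $G=G_{ad}(\Delta)$ and of $G_{ad}(\Delta^\vee)$ respectively.

Let $(x,y,h)$ be an $\mathfrak{sl}_2$-triple in $\gfr$ with $x$ subregular nilpotent. Put $S=x+\ker\ad(y)$, and let $\sigma:S\to\tfr/W$ be the restriction of the adjoint quotient. With $\mathcal B$ the variety of Borel subalgebras, Grothendieck's resolution restricts to
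\[
\tilde S=\{(z,\mathfrak b)\in S\times\mathcal B\mid z\in\mathfrak b\},\qquad
\psi:\tilde S\to S,\qquad \tilde\sigma:\tilde S\to\tfr,
\]
where $\psi$ is proper and $\sigma\psi=q\tilde\sigma$. For $t\in\tfr$ write $Y_t=\sigma^{-1}(q(t))$ and $\tilde Y_t=\tilde\sigma^{-1}(t)$, and let $W_t$ be the stabilizer of $t$. A \emph{line of type $i$} is a fiber of the $\mathbb P^1$-fibration of $\mathcal B$ attached to $\alpha_i$. We use the following classical facts; see \cite[\S\S5--8]{Slo}, and \cite{GG} for (S4).

\begin{enumerate}
\item[(S1)] The group $\C^*$ acts on $S$ by $\lambda^2\mathrm{Ad}(\lambda^{-h})$, linearly with origin $x$ and positive weights. The action lifts to $\tilde S$ and has weight $2$ on $\tfr$. The map $\sigma$ is smooth along $Y_0-\{x\}$.
\item[(S2)] The map $\tilde\sigma$ is smooth. Each $\psi_t:\tilde Y_t\to Y_t$ is the minimal resolution of a normal surface, and it is an isomorphism for regular $t$.
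\item[(S3)] The group $\Cc$, which is $1$, $\Z/2$ or $S_3$, acts on $S$ and $\tilde S$ by inner automorphisms of $\gfr$ fixing the triple. The curve $D=\psi^{-1}(x)$ is a tree of lines with dual graph $\Delta_h$. It contains $n_i$ lines of type $i$, and $\Cc$ permutes these transitively.
\item[(S4)] The Kostant--Kirillov form $\nu$ restricts to a symplectic form on the smooth locus of each $Y_t$.
\end{enumerate}

The next lemma deals with the non-compactness of the fibers.

\begin{lem}\label{l:ends}
There is a smooth, proper, $S^1\times\Cc$-invariant function $\rho:S\to\R_{\geq0}$ with the following property. Over any bounded subset of $\tfr/W$, the map $(\sigma,\rho)$ is a submersion where $\rho\geq R$, for some $R$.
\end{lem}

\begin{proof}
Choose $\Cc$-invariant Hermitian norms on the weight spaces of $S$ and a common multiple $m$ of the weights $w$. Put $\rho(z)=\sum_w\|z_w\|^{2m/w}$. The $\R_{>0}$-action preserves $Y_0$ and scales $\rho$, so $(\sigma,\rho)$ is a submersion along $Y_0\cap\{\rho=1\}$. By compactness it is a submersion wherever $\rho=1$ and $\sigma$ is small. Now rescale by $\C^*$.
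\end{proof}

By (S2), the same holds for $(\tilde\sigma,\rho\circ\psi)$. Hence, locally on the base, $\sigma$ and $\tilde\sigma$ retract fiberwise and $\Cc$-equivariantly onto their restrictions to $\{\rho\leq R\}$, which are proper. By proper base change, the stalks of their direct images, equivariant or not, are the cohomology groups of the fibers. By Ehresmann's theorem, $\tilde\sigma$ is an equivariantly locally trivial fibration.

\subsection{Cohomology of the fibers}
Cohomology has integral coefficients unless stated otherwise. Put
\[
N=H^2(\tilde S),\qquad M=H^2_\Cc(\tilde S),\qquad A=H^2(\Cc,\Z).
\]
Every $\tilde Y_t$ has the same cohomology as $\tilde S$, because $\tfr$ is contractible. So does $D$, because it is the intersection of the compact deformation retracts $\{\rho\circ\psi\leq\epsilon\}$ of $\tilde S$. Thus $H^*(\tilde S)=\Z\oplus N$, and $N$ is the permutation $\Cc$-module with basis dual to the lines of $D$.

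The line bundle $\Oo(\mu)$ on $\mathcal B$ attached to $\mu\in\Lambda$ has degree $\langle\mu,\alpha_i^\vee\rangle$ on lines of type $i$. So $c_1(\Oo(\varpi_i))$ is the sum of the $n_i$ basis vectors of type $i$. By (S3), $c_1$ therefore identifies the invariants and coinvariants of $N$ as
\begin{equation}\label{eq:lattices}
N^\Cc=\Lambda,\qquad N_\Cc=\Lambda'.
\end{equation}

For regular $t$, the isomorphisms $\tilde Y_t\cong Y_t=Y_{wt}\cong\tilde Y_{wt}$ define actions of $W$ on $N$ and $M$. They do not depend on $t$, since the regular locus is connected. The identifications \eqref{eq:lattices} are $W$-equivariant. Indeed, $\tilde Y_t$ lies in the adjoint orbit $\LG/T$, where $T$ is the maximal torus. The isomorphism above is $kT\mapsto kw^{-1}T$, and it carries $\Oo(\mu)$ to $\Oo(w\mu)$.

For $U\subset\tfr/W$ open, a class in $H^2_\Cc(\sigma^{-1}U)$ pulls back to a locally constant function $q^{-1}U\to M$. This function is $W$-equivariant at regular points, hence everywhere. Passing to stalks, we get for all $t$
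\begin{equation}\label{eq:invariant}
\psi_{wt}^*=w\circ\psi_t^*,\qquad\text{in particular}\qquad \psi_t^*H^2_\Cc(Y_t)\subset M^{W_t}.
\end{equation}
The same holds for $H^2(Y_t)$ and $N$.

\begin{prop}\label{p:fiber}
Let $t$ lie on at most one root hyperplane. Then $H^*(Y_t)=\Z\oplus H^2(Y_t)$, and $H^2(Y_t)$ is a permutation $\Cc$-module. The map $\psi_t^*$ identifies its invariants with $\Lambda^{W_t}$ and its coinvariants with $(\Lambda')^{W_t}$.
\end{prop}

\begin{proof}
For regular $t$ this is \eqref{eq:lattices}. Otherwise we may assume $W_t=\{1,s_i\}$, by \eqref{eq:invariant}. The nilpotent part of any $z\in Y_t$ then lies in the $\mathfrak{sl}_2$ centralizing its semisimple part, and $\psi_t^{-1}(z)$ is its Springer fiber for this $\mathfrak{sl}_2$. This is a point or a line of type $i$. So $\psi_t$ contracts finitely many disjoint lines $E_1,\dots,E_m$ of type $i$. We have $m\geq1$, since otherwise $s_i$ would act trivially on $N\supset\Lambda$ by \eqref{eq:invariant}.

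The lines of type $i$ in $\mathcal B$ are parametrized by a projective variety. Hence $\lambda\cdot E_j$ converges to a line of type $i$ in $D$ as $\lambda\to0$, and $E_j$ is homologous to this line. The classes $[E_j]$ are distinct, because the $E_j$ are disjoint and have negative self-intersection. They also form a $\Cc$-stable set. By (S3), they are exactly the classes of the lines of type $i$ in $D$.

The Leray sequence of $\psi_t$ gives the exact sequence
\[
0\to H^2(Y_t)\to N\to\bigoplus_jH^2(E_j)\to H^3(Y_t)\to0
\]
and isomorphisms $H^k(Y_t)\cong H^k(\tilde Y_t)$ for $k\neq2,3$. The middle arrow is the projection to the coordinates of type $i$. Hence $H^3(Y_t)=0$, and $H^2(Y_t)$ is spanned by the basis vectors of the other types. Its invariants and coinvariants are spanned by the $\varpi_l$ and the $\varpi_l/n_l$ with $l\neq i$, as claimed.
\end{proof}

\begin{cor}\label{c:fiber}
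For such $t$ we have $H^1_\Cc(Y_t)=H^3_\Cc(Y_t)=0$ and an exact sequence
\[
0\to A\to H^2_\Cc(Y_t)\to\Lambda^{W_t}\to0.
\]
\end{cor}

\begin{proof}
Use the spectral sequence $H^k(\Cc,H^l(Y_t))\Rightarrow H^{k+l}_\Cc(Y_t)$, which has only the rows $l=0,2$. The group $H^1(\Cc,-)$ vanishes on permutation modules by Shapiro's lemma. Moreover $H^3(\Cc,\Z)=0$, because the Sylow subgroups of $\Cc$ are cyclic.
\end{proof}

In particular, $M$ is an extension of $\Lambda$ by $A$. The following observation settles the integral part of Theorem \ref{thm:main}.

\begin{lem}\label{l:coinv}
The map $A\to M_W$ to the $W$-coinvariants is injective.
\end{lem}

\begin{proof}
Choose $t$ with $W_t=\{1,s_i\}$. By Corollary \ref{c:fiber}, $\psi_t^*H^2_\Cc(Y_t)$ is the full preimage of $\Lambda^{s_i}$ in $M$. By \eqref{eq:invariant}, $s_i$ fixes it pointwise. Since $\Lambda=\Lambda^{s_i}\oplus\Z\varpi_i$, the group $(1-s_i)M$ is generated by a single element $a_i$, which lifts $(1-s_i)\varpi_i=\alpha_i$. The kernel of $M\to M_W$ is $\sum_i(1-s_i)M=\sum_i\Z a_i$. As the $\alpha_i$ are linearly independent, this kernel maps injectively to $\Lambda$. Hence it meets $A$ trivially.
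\end{proof}

\section{Hitchin systems and threefolds over Hitchin bases}\label{s:cy}

\subsection{Cameral curves}
Let $K$ be the canonical bundle of $\cu$ and $\Ub=(K\otimes\tfr)/W$. Through $\tfr=\tfr^*$, the space $\Bb=H^0(\cu,\Ub)$ is the Hitchin base for both $\Delta$ and $\Delta^\vee$. The cameral curve $p:\tcu\to\cu$ of $b\in\Bb$ is the pullback of $K\otimes\tfr\to\Ub$ along $b$. It is connected, because $p_*\Oo$ is the sum of $\Oo$ and negative powers of $K$.

From now on $b\in\Bbo$. Then $b$ is transversal to $K\otimes\tfr\to\Ub$, the curve $\tcu$ is smooth, and each of its points lies on at most one root hyperplane. The spaces
\[
V=H^1(\tcu,\Lambda\otimes\Q)^W,\qquad Q(a,a')=\frac1{|W|}\int_{\tcu}(a\wedge a'),
\]
form a polarized variation of Hodge structures of weight $1$ on $\Bbo$, with Gauss--Manin connection $\nabla$. The tautological $\tfr$-valued one-form $\theta$ on $\tcu$ defines a section $[\theta]$ of $V_\C$. For a $W$-stable lattice $\Xi\subset\Lambda\otimes\Q$ put
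\[
\Lc(\Xi)=(p_*\Xi)^W,\qquad \Gamma(\Xi)=\mathrm{im}\big(H^1(\cu,\Lc(\Xi))\to V\big).
\]
The stalks of $\Lc(\Xi)$ are the groups $\Xi^{W_t}$. Since $p$ is finite and taking $W$-invariants is exact over $\Q$, we have $H^1(\cu,\Lc(\Xi))\otimes\Q=V$.

A local system of lattices $\Gamma\subset V$ defines a family of abelian varieties
\[
\Jc(\Gamma)=V_\C/(F^1+\Gamma)\to\Bbo .
\]
Such families, and homomorphisms between them, are algebraic in a unique way (\cite[II, 4.4.3]{Del}). A symplectic form $\omega$ on $\Jc(\Gamma)$ is \emph{defined by} $Q$ and a section $\eta$ of $V_\C$ if the zero section is Lagrangian and
\begin{equation}\label{eq:symp}
\omega(\xi,v)=Q(\xi,\nabla_v\eta)
\end{equation}
for all vertical vectors $\xi\in V_\C/F^1$ and all lifts of vectors $v\in T\Bbo$. There is at most one such form. Indeed, \eqref{eq:symp} determines the Hamiltonian flows of functions on $\Bbo$. Flowing from the zero section gives a covering $T^*\Bbo\to\Jc(\Gamma)$, and $\omega$ pulls back to the canonical form.

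\subsection{Hitchin fibers}
Let $G'$ be a simple group of type $\Delta$ or $\Delta^\vee$, with maximal torus $T'$. We use the standard description of Hitchin fibers over $\Bbo$; see \cite{DG}, \cite[\S\S2.3, 2.4, 4.7]{Ngo}, \cite[\S\S3, 4]{DP} and \cite{Hit92}.

\begin{enumerate}
\item[(H1)] Every Higgs field over $b$ is everywhere regular. Its centralizers form a smooth commutative group scheme $J$ on $\cu$ that depends only on $b$. Acting on the Hitchin section identifies $\Mc^\circ(G')$ with the abelian scheme of the identity components $H^1(\cu,J)^0$. The underlying $G'$-bundle is constant along this section.
\item[(H2)] Diagonalizing the Higgs field on $\tcu$ makes $J$ an open subgroup scheme of $(p_*(T'\times\tcu))^W$. If $G'$ is adjoint, the fibers of $J$ are connected.
\end{enumerate}

By (H2), $\Lie J=(p_*(\tfr\otimes\Oo))^W$ and so $H^1(\cu,\Lie J)=V_\C/F^1$. Thus $\Mc^\circ(G')=\Jc(\Gamma_{G'})$ for its period lattice $\Gamma_{G'}$. For the last sentence of Theorem \ref{thm:main} only, we also use Langlands duality (\cite[Theorem A and Claim 3.6]{DP}).

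\begin{enumerate}
\item[(H3)] If $G'$ is simply connected with character lattice $\Xi$, then $\Gamma_{G'}$ is the dual $\Gamma(\Xi)^*$ of $\Gamma(\Xi)$ under the Poincar\'e pairing $Q$.
\end{enumerate}

\begin{prop}\label{p:hitchin}
If $G'$ is adjoint with cocharacter lattice $\Xi$, then $\Gamma_{G'}=\Gamma(\Xi)$. For every $G'$, Hitchin's symplectic form is defined by $Q$ and a constant multiple of $[\theta]$.
\end{prop}

\begin{proof}
For adjoint $G'$ the exponential map of $J$ is surjective, by (H2). The first claim follows from the resulting exact sequence of analytic sheaves
\begin{equation}\label{eq:exp}
0\to\Lc(\Xi)\to\Lie J\to J\to0 .
\end{equation}

Hitchin's form at $(E,\varphi)$ is the Serre duality pairing on the first hypercohomology of $\ad\varphi:\ad E\to\ad E\otimes K$. It vanishes on the Hitchin section, where $E$ is constant. The kernel of $\ad\varphi$ is $\Lie J$. Since $\varphi$ is regular, the differential of the adjoint quotient identifies the cokernel with the vertical tangent bundle of $\Ub$ along $b$. So $\omega(\xi,v)$ is the Serre pairing of $\xi\in H^1(\cu,\ker)$ with $v\in H^0(\cu,\mathrm{coker})=T_b\Bb$.

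Pull back to $\tcu$. Away from the ramification points, $\varphi$ is conjugate to $\theta$. The kernel and cokernel become $\tfr\otimes\Oo$ and $\tfr\otimes K_{\tcu}$, paired by the invariant form, and $v$ becomes $\dot\theta=dq^{-1}(v)$. This is the derivative of $\theta$ in the direction $v$, taken at a fixed point of $\cu$. It extends holomorphically to $\tcu$, because the simple pole of $dq^{-1}$ at a ramification point is cancelled by the zero of $dp$. Hence $\omega(\xi,v)$ is a fixed constant times $Q(\xi,[\dot\theta])$. Finally $[\dot\theta]=\nabla_v[\theta]$, as one sees by differentiating the integrals of $\theta$ over loops that avoid the ramification points.
\end{proof}

\subsection{The threefolds}
Fix a line bundle $L$ with $L^2=K$. By (S1), we have maps $L\times_{\C^*}S\to\Ub$ and $L\times_{\C^*}\tilde S\to K\otimes\tfr$. Pulling them back to $\cu$ along $b$ and to $\tcu$ respectively gives threefolds $X=X_b$ and $\tilde X$ with $\Cc$-actions, and a commutative square
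\[
\begin{tikzcd}
\tilde X\ar[r,"f"]\ar[d,"\tilde\pi"']&X\ar[d,"\pi"]\\
\tcu\ar[r,"p"]&\cu .
\end{tikzcd}
\]
The map $f$ is proper of degree $|W|$. The square varies algebraically with $b$, and the $X_b$ form the family $\X$ of \cite{Beck}.

By (S2), $\tilde X$ is smooth, and the identity $\sigma\psi=q\tilde\sigma$ shows that the image of $d\sigma$ at any point of $Y_t$ contains that of $dq_t$. So transversality of $b$ to $q$ implies transversality to $\sigma$, and $X$ is smooth.

Let $u$ be a local coordinate on $\cu$ and trivialize $L$ by $\sqrt{du}$. The form $\nu$ is $\Cc$-invariant and has weight $2$ under $\C^*$. By (S4), the forms $du\wedge\nu$ therefore glue to a $\Cc$-invariant volume form on the complement of finitely many points of $X$. It extends by Hartogs' theorem to the volume form $\Omega$ of $X$.

A Hermitian metric on $L$ turns $\rho$ into a function on $X$ and on $\tilde X$. As $\cu$ is compact, one $R$ in Lemma \ref{l:ends} works for all $b$ in a bounded set. As before, the direct images under $\pi$ are computed by the fibers. Likewise $\tilde\pi$ and both families of threefolds over $\Bbo$ are equivariantly locally trivial fibrations. The connected group $\C^*$ acts trivially on cohomology, so the second direct images under $\tilde\pi$, ordinary and equivariant, are the constant sheaves $N$ and $M$.

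\section{Orbifold intermediate Jacobians and Hitchin systems}\label{s:proof}

\subsection{Integral equivariant cohomology}

\begin{prop}\label{p:lattice}
Pullback to the fibers of $\tilde\pi$ induces an exact sequence
\[
0\to H^1(\cu,A)\to H^3_\Cc(X,\Z)\to H^1(\cu,\Lc(\Lambda))\to0 .
\]
\end{prop}

\begin{proof}
Let $\Rc^k$ be the sheaf on $\cu$ associated with $U\mapsto H^k_\Cc(\pi^{-1}U)$. By Corollary \ref{c:fiber}, $\Rc^1=\Rc^3=0$. Since $\cu$ has cohomological dimension $2$, the Leray spectral sequence gives $H^3_\Cc(X)=H^1(\cu,\Rc^2)$.

As in \eqref{eq:invariant}, $f^*$ defines maps $\Rc^2\to(p_*M)^W\to\Lc(\Lambda)$. The resulting sequence \eqref{eq:key} is exact, because its stalks are the sequences of Corollary \ref{c:fiber}. Since $H^0(\cu,\Lc(\Lambda))=\Lambda^W=0$, it remains to show that $H^2(\cu,A)\to H^2(\cu,\Rc^2)$ is injective. Consider the map
\[
\Rc^2\to(p_*M)^W\to(p_*M_W)^W=M_W
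\]
to a constant sheaf. The composite $H^2(\cu,A)\to H^2(\cu,\Rc^2)\to H^2(\cu,M_W)$ is the map $A\to M_W$, which is injective by Lemma \ref{l:coinv}.
\end{proof}

\begin{rem}\label{r:torsion}
If $\Cc\neq1$, then $A=\Z/2$. The subgroup $H^1(\cu,A)\cong(\Z/2)^{2g}$ maps to zero in $H^3(X)=H^1(\cu,R^2\pi_*\Z)$. So the identification of $H^3_\Cc(X,\Z)$ with $H^3(X,\Z)^\Cc$ in \cite[Proposition 4]{Beck} can only hold modulo torsion. Torsion does not affect $J^2([X/\Cc])$.
\end{rem}

\subsection{Hodge structures and periods}
Of Deligne's mixed Hodge structures (\cite{Del}), we need only that they are compatible with pullback and cup product, and that a bijective morphism is an isomorphism.

\begin{prop}\label{p:hodge}
Pullback by $f$ induces an isomorphism
\[
\Phi:H^3_\Cc(X,\Q)=H^3(X,\Q)^\Cc\to V(-1)
\]
of variations of Hodge structures over $\Bbo$, with the following properties.
\begin{enumerate}
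\item[(i)] It maps the image of $H^3_\Cc(X,\Z)$ onto $\Gamma(\Lambda)$.
\item[(ii)] It maps $[\Omega]$ to a nonzero constant multiple of $[\theta]$.
\item[(iii)] The map $H^3_c(X,\Q)\to H^3(X,\Q)$ is bijective, and $\Phi$ carries the intersection form to a nonzero rational multiple of $Q$.
\end{enumerate}
\end{prop}

\begin{proof}
The Leray spectral sequence of $\tilde\pi$ gives $H^3(\tilde X,\Q)=H^1(\tcu,N\otimes\Q)$. The group $\C^*$ acts on $\mathcal B$ through $\LG$, so the $\Oo(\mu)$ are $\C^*$-equivariant and define algebraic line bundles on $\tilde X$. On $\Cc$-invariants, the Leray isomorphism is therefore
\[
H^1(\tcu,\Lambda\otimes\Q)(-1)\to H^3(\tilde X,\Q)^\Cc,\qquad a\otimes\mu\mapsto\tilde\pi^*a\cup c_1(\Oo(\mu)).
\]
This is an isomorphism of mixed Hodge structures. Define $\Phi$ as pullback along $\tilde X\to X\to[X/\Cc]$, followed by its inverse. Then $\Phi$ is a morphism of mixed Hodge structures. It is flat, because all the maps and line bundles exist over $\Bbo$.

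(i) By naturality of the Leray spectral sequence, $\Phi$ is given on integral classes by
\[
H^3_\Cc(X,\Z)\to H^1(\cu,\Lc(\Lambda))\to V.
\]
By Proposition \ref{p:lattice}, the first arrow is surjective with finite kernel. So $\Phi$ is an isomorphism onto $V(-1)$, and (i) holds.

(ii) For regular $t$, the form $\nu$ on the orbit $\LG/T$ of $t$ pulls back to $\pm d(t,k^{-1}dk)$ on $\LG$. If $t=\mu$ is a weight, this is the curvature of $\Oo(\mu)$ up to sign. By linearity in $t$, the class of $\nu$ on $\tilde Y_t$ is $ct\in\Lambda\otimes\C\subset N\otimes\C$, with $c=\pm2\pi i$.

Let $\gamma$ be a loop in $\tcu$ avoiding the ramification points, and let $\delta\in H_2(\tilde S)$. Transporting $\delta$ along $\gamma$ and closing up inside a fiber gives a cycle of class $\gamma\otimes\delta$. These classes span $H_3(\tilde X,\Q)$. Since locally $\theta=t\,du$, claim (ii) follows from
\[
\int_{\gamma\otimes\delta}f^*\Omega=\int_\gamma\Big(\int_\delta\nu\Big)du=c\int_\gamma\langle\theta,\delta\rangle .
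\]

(iii) The intersection form of the exceptional curve $D$ is negative definite, so $H^2_c(\tilde Y_t,\Q)=N\otimes\Q$. Hence $H^3_c(\tilde X,\Q)=H^1(\tcu,N\otimes\Q)=H^3(\tilde X,\Q)$. As $f$ is proper of nonzero degree, $f^*$ is injective on $H^3_c(X,\Q)$. So $H^3_c(X,\Q)\to H^3(X,\Q)$ is injective, and it is bijective by Poincar\'e duality.

The map $f^*$ multiplies intersection numbers by $|W|$. The intersection form of $\tilde X$ is the product of those of $\tcu$ and of the fiber. The latter is definite and $W$-invariant on the reflection representation $\Lambda\otimes\Q$, hence a nonzero rational multiple of $(\,,\,)$.
\end{proof}

\subsection{The isomorphism of integrable systems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{p:hodge}(i) and \ref{p:hitchin} give isomorphisms
\[
\Jc^2([\X^\circ/\Cc])\cong\Jc(\Gamma(\Lambda))\cong\Mc^\circ(G)
\]
of abelian schemes over $\Bbo$. By Propositions \ref{p:hitchin} and \ref{p:hodge}(ii), (iii), Hitchin's form pulls back to the symplectic form defined by the intersection form and a constant multiple of $[\Omega]$. This proves the first statement.

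By Proposition \ref{p:hodge}(iii) and Poincar\'e duality, the other two theories give the same rational variation $V$, up to Tate twist. It remains to identify their lattices up to a constant rational factor, since such a factor only rescales the symplectic form. Modulo torsion, $H_3^\Cc(X,\Z)$ is dual to $H^3_\Cc(X,\Z)$. Its lattice is therefore $\Gamma(\Lambda)^*$, which is $\Gamma_{\LG}$ by (H3).

For compact supports, put $\mathcal K=\Z\otimes^{\mathrm L}_{\Z[\Cc]}R\pi_*\Z$. Take derived $\Cc$-invariants in the Poincar\'e duality $R\Gamma_c(X,\Z)=R\Hom(R\Gamma(X,\Z),\Z)[-6]$. Since $R\Gamma(\cu,-)$ has finite cohomological dimension, it commutes with derived coinvariants, and we obtain
\[
H^3_{c,\Cc}(X,\Z)/\text{torsion}=\Hom(\mathbb H^3(\cu,\mathcal K),\Z).
\]
By Proposition \ref{p:fiber}, the cohomology sheaves $\mathcal H^k$ of $\mathcal K$ vanish for $k>2$, the sheaf $\mathcal H^2=(R^2\pi_*\Z)_\Cc$ is $\Lc(\Lambda')$, and $\mathcal H^1=H_1(\Cc,R^2\pi_*\Z)$ is killed by $|\Cc|$. The exact sequence
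\[
H^2(\cu,\mathcal H^1)\to\mathbb H^3(\cu,\mathcal K)\to H^1(\cu,\Lc(\Lambda'))\to0
\]
shows that the lattice is $\Gamma(\Lambda')^*$. This is $\Gamma_{G_{sc}(\Delta)}$ by (H3), because $\Lambda'$ is the character lattice of $G_{sc}(\Delta)$.
\end{proof}

\appendix

\section{Folding conventions}\label{a:folding}

For $\Cc\neq1$, the types of the group and of the slice are as follows.
\[
\begin{array}{c|c|c|c}
\Delta_h&\Cc&\Delta=\Delta_{h,\Cc}\ \text{(group)}&\Delta^\vee=\Delta_h^\Cc\ \text{(slice)}\\\hline
\mathrm A_{2k-1}&\Z/2&\mathrm C_k&\mathrm B_k\\
\mathrm D_{k+1}&\Z/2&\mathrm B_k&\mathrm C_k\\
\mathrm E_6&\Z/2&\mathrm F_4&\mathrm F_4\\
\mathrm D_4&S_3&\mathrm G_2&\mathrm G_2
\end{array}
\]
The families in \cite{Beck} are labelled by the last column. The statement made there for compact supports concerns the Langlands dual of $G_{ad}(\Delta^\vee)$. This group is $G_{sc}(\Delta)$, in agreement with Theorem \ref{thm:main}. In types $\mathrm B_2$, $\mathrm F_4$ and $\mathrm G_2$ the two columns give isomorphic groups, and our identification of their Hitchin bases is the one that exchanges long and short roots. In the remaining types the choice of column matters.

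\begin{prop}
For $k\geq3$, the Hitchin systems of $G_{ad}(\mathrm B_k)$ and $G_{ad}(\mathrm C_k)$ are not isomorphic as integrable systems over $\Bbo$, even after rescaling the symplectic forms.
\end{prop}

\begin{proof}
Up to scale, the two cocharacter lattices are
\[
\Xi=\Z^k\quad\subset\quad\Xi'=\Z^k+\Z(\tfrac12,\dots,\tfrac12).
\]
The monodromy of $\tcu$ is a sign change at $m=\deg K^{2k}=4k(g-1)$ points of $\cu$. The sheaf $\Lc(\Xi')/\Lc(\Xi)$ is the extension by zero of $\Z/2$ from the complement of these points. We obtain an exact sequence
\[
H^1(\cu,\Lc(\Xi))\to H^1(\cu,\Lc(\Xi'))\to(\Z/2)^{2g-1+m}\to H^2(\cu,\Lc(\Xi)),
\]
whose last term is $\Xi_W=\Z/2$. By \eqref{eq:exp}, the torsion of the second term is a quotient of $H^0(\cu,J)\subset(T')^W$. This group has order dividing $2^k$, because $-1\in W$. Hence $[\Gamma(\Xi'):\Gamma(\Xi)]=2^e$ with
\[
0<2g-2+m-k\leq e\leq 2g-1+m<n,
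\]
where $n=k(2k+1)(g-1)$ is the dimension of the Hitchin fibers.

By Proposition \ref{p:hitchin} and \eqref{eq:symp}, an isomorphism as in the statement acts on $V_\C/F^1$ by a scalar $c\in\C^*$, with $c\,\Gamma(\Xi')=\Gamma(\Xi)$. It defines an endomorphism of $V$ with characteristic polynomial $((z-c)(z-\bar c))^n\in\Q[z]$, so $|c|^2$ is rational. Its determinant is $|c|^{2n}=2^e$. Thus $n$ divides $e$, a contradiction.
\end{proof}

\end{document}
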